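\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}[1]{{\mathbf P}\left\{#1\right\}}
\newcommand{\I}[1]{{\mathbf 1}_{[#1]}}
\newcommand{\convdist}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the limit laws for hipster random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry, Cairns, Devroye, Kerriou and Mitchell showed that the totally asymmetric and the symmetric hipster random walks have $\mathrm{Beta}(2,1)$ and $\mathrm{Beta}(2,2)$ scaling limits. We prove both theorems, for arbitrary integer input laws, using one induction and Taylor's formula. The rescaled limiting distribution function, smoothed at one corner in the asymmetric case, satisfies the required one-step inequalities up to errors which are summable in time, and the dynamics do not amplify these errors. No result on \textsc{pde}s or their numerical approximation is used.
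\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

Write $\cT_n$ for the complete binary tree of height $n$, and place \textsc{iid} integer random variables, called the {\em inputs}, at its $2^n$ leaves. The following rule, introduced in \cite{hrw}, passes values from the leaves to the root.

\smallskip
\noindent{\bf Hipster random walk.} Each internal node $v$ carries a Bernoulli$(1/2)$ variable $A_v$ and a {\em step} $D_v$. The steps have a common law, and the inputs, the $A_v$ and the $D_v$ are mutually independent. When the children of $v$ hold values $x$ and $y$, node $v$ receives the value
\[
A_vx+(1-A_v)y+D_v\I{x=y}.
\]
Thus $v$ copies a random child, and adds a step if the children agree. The value at the root of $\cT_n$ is the {\em output}, denoted $X_n$.

\smallskip
\noindent{\bf Totally asymmetric $q$-lazy walk.} Here the steps are Bernoulli$(q)$, and we write $B_n$ for $X_n$.

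\smallskip
\noindent{\bf Symmetric simple walk.} Here the steps are uniform on $\{-1,1\}$, and we write $G_n$ for $X_n$.

\smallskip
We give a short, self-contained proof of the two main theorems of \cite{hrw}.

\begin{thm}\label{thm:main1}
For every $q\in(0,1)$ and every input law on $\Z$,
\[
\frac{B_n}{(4qn)^{1/2}}\convdist \mathrm{Beta}(2,1).
\]
\end{thm}

\begin{thm}\label{thm:main2}
For every input law on $\Z$,
\[
\frac{G_n}{(36n)^{1/3}}+\frac12\convdist \mathrm{Beta}(2,2).
\]
\end{thm}

\subsection*{Related work}

The proof in \cite{hrw} treats the mass function of $X_n$ as a numerical scheme for Burgers' equation or the porous medium equation. It verifies entropy inequalities for explicit solutions, applies a convergence theorem of Evje and Karlsen \cite{ek} to obtain a time-averaged limit, and removes the averaging by coupling.

Addario-Berry, Beckman and Lin \cite{acm,scm} extended both theorems to {\em cooperative motions}. They work with distribution functions, and the recurrence (\ref{eq:rec}) below is theirs. Their proofs rest on the theorems of Crandall and Lions \cite{cl} and of Barles and Souganidis \cite{bs} on convergence to viscosity solutions. More recently, Morfe \cite{morfe} and Chen, Duquesne and Shi \cite{cds} proved limit laws for much larger classes of recursions, which include the resistance of the critical series-parallel graph. The first of these papers uses \textsc{pde} methods. The second takes a different route, and has Theorem~\ref{thm:main2} as a special case.

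Besides \cite{acm,scm}, two works are close to this one in method. Auffinger and Cable \cite{ac} obtain the $\mathrm{Beta}(2,1)$ limit for Pemantle's min-plus tree by inductive comparison with explicit functions, modifying the limit profile near its edge so that the recursive inequalities hold. Addario-Berry, Barill, Cairns and Lin \cite{abcl} use a discretized Barenblatt profile as an approximate solution in a comparison argument for cooperative motion on $\Z^d$. This gives them bounds on the mass function, from which they reach the limit law by compactness and a numerical convergence theorem.

\subsection*{Our approach}

We treat the two walks together. Suppose the steps take values in $\{-1,0,1\}$, set $a=\p{D_v=1}$ and $b=\p{D_v=-1}$, and assume that $\max(a,b)<1$. The cases of interest are $(a,b)=(q,0)$ and $(a,b)=(1/2,1/2)$.

In $\cT_{n+1}$, the child copied by the root and the other child hold independent copies $X,X'$ of $X_n$, and the output is $X+D\I{X=X'}$ for an independent step $D$. So mass $a\p{X_n=j}^2$ moves from $j$ to $j+1$, and mass $b\p{X_n=j+1}^2$ moves from $j+1$ to $j$. Writing $F_n(j)=\p{X_n\le j}$ and $\nabla F(j)=F(j)-F(j-1)$ for $j\in\Z$, we obtain
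\begin{equation}\label{eq:rec}
F_{n+1}=TF_n,\qquad\text{where}\quad TF(j):=F(j)-a\,(\nabla F(j))^2+b\,(\nabla F(j+1))^2.
\end{equation}
The map $T$ is defined on all functions $F:\Z\to\R$. It commutes with translations of $\Z$ and with the addition of constants.

An order-preserving map which commutes with the addition of constants does not increase uniform distances. This principle is classical \cite{ct,cl} and also appears in \cite{acm}. Sandwiching a general input law between translates of a convenient one is already done in \cite{hrw}. We add two observations.

First, if the rescaled limit law is substituted into (\ref{eq:rec}), then in the symmetric case the error at time $n$ is $O(n^{-4/3})$, even at the edges of the support. In the asymmetric case, once a corner is smoothed, the inequalities we need hold with error $O(n^{-3/2})$. These errors are {\em summable}, so they can be absorbed into an additive constant, which is small if the comparison starts late. There is then no need for a convergence theorem, nor for correcting the shape of the profile to make the inequalities exact.

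Second, $T$ does not preserve order in general, and for this reason \cite{acm} includes a separate argument showing that large atoms of $X_n$ disappear. However, $T$ does preserve the order between a distribution function and any slowly increasing function. Our profiles increase slowly, so we need no estimate on the atoms of $X_n$.

Section~\ref{sec:comp} contains the induction. Section~\ref{sec:proofs} computes the errors and deduces both theorems, and Section~\ref{sec:conc} collects some remarks. Two elementary lemmas are verified in Appendix~\ref{app}.

\section{\bf Comparison with self-similar profiles}\label{sec:comp}

The order property we need comes from factoring a difference of squares.

\begin{lem}\label{lem:order}
Let $F$ be the distribution function of an integer random variable, and let $\Phi:\Z\to\R$ satisfy $0\le\nabla\Phi\le 1-\max(a,b)$. If $F\le\Phi$ then $TF\le T\Phi$, and if $F\ge\Phi$ then $TF\ge T\Phi$.
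\end{lem}

Fix a compactly supported Lipschitz function $h:\R\to[0,\infty)$ with $m:=\int_\R h\ge1$, and a scale $s_n=(cn)^\alpha$ with $c>0$ and $\alpha\in(0,1)$. For $n\ge1$ and $j\in\Z$, define
\[
H(y)=\int_{-\infty}^y h(x)\,\mathrm{d}x,\qquad \Phi_n(j)=H(j/s_n),\qquad r_n(j)=T\Phi_n(j)-\Phi_{n+1}(j).
\]
Thus $r_n$ is the error made when $\Phi_n$ is substituted into (\ref{eq:rec}).

\begin{prop}\label{prop:sandwich}
Suppose there are $e_n\ge0$ with $\sum_n e_n<\infty$ such that, for all large $n$,
\begin{enumerate}
\item[(i)] $r_n(j)\ge -e_n$ for all $j$, and
\item[(ii)] $r_n(j)\le e_n$ for all $j$ with $\Phi_{n+1}(j)<1$.
\end{enumerate}
Then for every input law and every $x\in\R$,
\[
H(x)-(m-1)\le\liminf_{n\to\infty}\p{X_n\le xs_n}\le\limsup_{n\to\infty}\p{X_n\le xs_n}\le H(x).
\]
\end{prop}

\begin{proof}
Fix $\eps>0$. Since $0\le\nabla\Phi_n\le(\sup h)/s_n\to0$, we may choose $N$ so that $\sum_{n\ge N}e_n\le\eps$ and so that (i), (ii) and $\nabla\Phi_n\le1-\max(a,b)$ hold for all $n\ge N$. Then choose an integer $L$ so large that
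\[
F_N(-L)\le\eps,\qquad F_N(L)\ge1-\eps,\qquad \Phi_N(-L)=0,\qquad \Phi_N(L)=m.
\]
Let $\eps_n=\eps+\sum_{N\le k<n}e_k\le2\eps$. We claim that for all $n\ge N$ and $j\in\Z$,
\begin{equation}\label{eq:sandwich}
\Phi_n(j-2L)-(m-1)-\eps_n\ \le\ F_n(j)\ \le\ \Phi_n(j+2L)+\eps_n.
\end{equation}
For $n=N$, the left side is always at most $1-\eps$, and is negative when $j\le L$. The right side is always at least $\eps$, and exceeds $1$ when $j\ge-L$. So the claim holds for $n=N$.

Suppose it holds for some $n\ge N$. Applying $T$ and using Lemma~\ref{lem:order} gives
\[
T\Phi_n(j-2L)-(m-1)-\eps_n\ \le\ F_{n+1}(j)\ \le\ T\Phi_n(j+2L)+\eps_n.
\]
The lower bound in (\ref{eq:sandwich}) at time $n+1$ now follows from (i). The upper bound follows from (ii) if $\Phi_{n+1}(j+2L)<1$, and from $F_{n+1}\le1$ otherwise. This proves the claim.

Finally, take $j=\lfloor xs_n\rfloor$ in (\ref{eq:sandwich}). Since $L$ is fixed and $H$ is continuous, $\Phi_n(j\pm2L)\to H(x)$ as $n\to\infty$. Letting $\eps\downarrow0$ completes the proof.
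\end{proof}

\section{\bf Proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:proofs}

It remains to choose $h$ and $s_n$ and to estimate $r_n$. Throughout this section we write
\[
\eta=1/s_n\qquad\text{and}\qquad y=j/s_n.
\]
Implicit constants may depend on $h$, $c$ and $\alpha$, but not on $n$ or $j$. The next lemma is Taylor's formula for $H$.

\begin{lem}\label{lem:taylor}
Both $\nabla\Phi_n(j)$ and $\nabla\Phi_n(j+1)$ are equal to $\eta h(y)+O(\eta^2)$, and
\begin{equation}\label{eq:time}
\Phi_{n+1}(j)-\Phi_n(j)=-\frac{\alpha\,yh(y)}{n}+O(n^{-2}).
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Here $a=b=1/2$. Take $s_n=(9n/2)^{1/3}$ and $h(y)=\frac34\max(1-y^2,0)$, so that $m=1$. Let
\[
d=\nabla\Phi_n(j+1)-\nabla\Phi_n(j)=H(y+\eta)-2H(y)+H(y-\eta).
\]
By Lemma~\ref{lem:taylor} we have $d=O(\eta^2)$ and
\[
T\Phi_n(j)-\Phi_n(j)=\frac{\nabla\Phi_n(j+1)+\nabla\Phi_n(j)}{2}\cdot d=\eta\,h(y)\,d+O(\eta^4).
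\]
Moreover,
\[
h(y)\,d=-\tfrac32\eta^2\,yh(y)+O(\eta^3).
\]
Indeed, if $|y|\le1-\eta$ then $H$ is a cubic polynomial on $[y-\eta,y+\eta]$, so $d=\eta^2H''(y)=-\frac32\eta^2y$ exactly. If $|y|>1-\eta$ then $h(y)$ and $yh(y)$ are $O(\eta)$, so both sides are $O(\eta^3)$. As $\eta^3=2/(9n)$, the last two displays give
\[
T\Phi_n(j)-\Phi_n(j)=-\frac{yh(y)}{3n}+O(n^{-4/3}).
\]
Subtracting (\ref{eq:time}) with $\alpha=1/3$ leaves $r_n(j)=O(n^{-4/3})$. By Proposition~\ref{prop:sandwich}, $G_n/s_n$ converges in distribution to a random variable $Y$ with density $h$. This is the theorem, because $(36n)^{1/3}=2s_n$ and $(Y+1)/2$ has density $6x(1-x)$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Here $a=q$ and $b=0$. Take $s_n=(4qn)^{1/2}$. The $\mathrm{Beta}(2,1)$ density jumps at $1$, so we replace it by a slightly larger triangle. Fix $\rho>1$, let $h$ interpolate linearly between the values
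\[
h(0)=0,\qquad h(\rho)=2\rho,\qquad h(\rho^2)=0,
\]
and let $h=0$ outside $[0,\rho^2]$. Then $m=\rho^3$, and $H(x)=x^2$ for $x\in[0,\rho]$. Since $q\eta^2=1/(4n)$, Lemma~\ref{lem:taylor} gives
\[
r_n(j)=-q\big(\eta h(y)+O(\eta^2)\big)^2+\frac{yh(y)}{2n}+O(n^{-2})=\frac{h(y)\,(2y-h(y))}{4n}+O(n^{-3/2}).
\]
The product $h(y)(2y-h(y))$ is non-negative for all $y$, and vanishes for $y\le\rho$. If $\Phi_{n+1}(j)<1$ then $j<s_{n+1}$, so $y<(1+1/n)^{1/2}\le\rho$ once $n$ is large. Hence (i) and (ii) hold with $e_n=O(n^{-3/2})$, and Proposition~\ref{prop:sandwich} shows that for $x\in[0,1]$,
\[
x^2-(\rho^3-1)\le\liminf_{n\to\infty}\p{B_n\le xs_n}\le\limsup_{n\to\infty}\p{B_n\le xs_n}\le x^2.
\]
Letting $\rho\downarrow1$, we get $\p{B_n\le xs_n}\to x^2$ for all $x\in[0,1]$, which is the required convergence.
\end{proof}

\section{\bf Conclusion}\label{sec:conc}

We close with three remarks on the scope of the argument.

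\begin{itemize}
\item The same computations cover the other nearest-neighbour step laws with $0<\max(a,b)<1$. If $a>b$, then Lemma~\ref{lem:taylor} gives $T\Phi_n(j)-\Phi_n(j)=-(a-b)\eta^2h(y)^2+O(\eta^3)$, so the proof of Theorem~\ref{thm:main1} applies with $q=a-b$. This recovers a result of \cite{acm}, and the case $a<b$ follows by reflection. If $a=b$, then the proof of Theorem~\ref{thm:main2} applies with $s_n=(9an)^{1/3}$.

\item Some bound on $\nabla\Phi$ is needed in Lemma~\ref{lem:order}, even if $\Phi$ is a distribution function. Take $(a,b)=(q,0)$ with $q>1/2$, and let $F$ and $\Phi$ belong to laws on $\{0,1\}$ with $F(0)=1$ and $\Phi(0)=1/(2q)$. Then $F\ge\Phi$, but $TF(0)=1-q<1/(4q)=T\Phi(0)$. The failure of stochastic monotonicity for laws with large atoms was pointed out in \cite{acm}.

\item For longer steps, the analogue of (\ref{eq:convex}) below can have negative coefficients however small the increments are. The argument therefore does not settle the case of general bounded steps raised in \cite{hrw}; see \cite{acm} for a discussion of this obstacle.
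\end{itemize}

\appendix

\section{\bf Proofs of the two lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $w=F-\Phi$, fix $j\in\Z$, and set
\[
\lambda=a\big(\nabla F(j)+\nabla\Phi(j)\big),\qquad \mu=b\big(\nabla F(j+1)+\nabla\Phi(j+1)\big).
\]
Factoring the differences of squares which arise from (\ref{eq:rec}) gives
\begin{equation}\label{eq:convex}
\begin{aligned}
TF(j)-T\Phi(j)&=w(j)-\lambda\nabla w(j)+\mu\nabla w(j+1)\\
&=\lambda\,w(j-1)+(1-\lambda-\mu)\,w(j)+\mu\,w(j+1).
\end{aligned}
\end{equation}
Clearly $\lambda,\mu\ge0$. Since $\nabla F(j)+\nabla F(j+1)\le1$ and $a+b\le1$, we also have
\[
\lambda+\mu\le\max(a,b)+\sup\nabla\Phi\le1.
\]
So $TF(j)-T\Phi(j)$ is a convex combination of values of $w$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Since $H'=h$ is Lipschitz,
\begin{equation}\label{eq:taylor}
H(y+u)-H(y)=u\,h(y)+O(u^2)
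\end{equation}
uniformly in $y,u\in\R$. Taking $u=\pm\eta$ gives the first assertion. Next, $\Phi_{n+1}(j)=H(y+u)$, where $y+u=y(1+1/n)^{-\alpha}$. Let $[-R,R]$ contain the support of $h$. If $|y|\le2R$ then $u=-\alpha y/n+O(n^{-2})$, and (\ref{eq:time}) follows from (\ref{eq:taylor}). If $|y|>2R$ then $h$ vanishes between $y/2$ and $y$. This interval contains $y+u$, so $\Phi_{n+1}(j)-\Phi_n(j)$ and $yh(y)$ are both zero.
\end{proof}

\renewcommand\refname{{\bf References}}
\end{document}
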